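\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cD{\mathcal D}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An Adamyan--Arov--Krein theorem for the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Pick matrix of an interpolation problem in the Dirichlet
space has at most $m$ negative eigenvalues. We prove that the problem is
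solved by a pseudomultiplier of order at most $Cm$ and norm at most $C$,
where $C$ is an absolute constant. Thus the theorem of Adamyan, Arov and
Krein, whose exact form is peculiar to spaces close to $H^2$, holds in the
Dirichlet space up to constants. The order cannot be reduced below $2m$,
and the corresponding statement for the Drury--Arveson space is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pick's theorem decides whether given data can be interpolated by a
contractive multiplier of the Hardy space $H^2$: a certain matrix must be
positive. The theorem of Adamyan, Arov and Krein \cite{AAK}, which has its
origins in work of Takagi and Akhiezer, explains what happens when that
matrix has $m$ negative eigenvalues. One can still interpolate, with the
same bound on the circle, if one allows $m$ poles. The spectrum of a matrix
thus counts the singularities that the data force on a function.

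Agler discovered that Pick's theorem remains true for the multipliers of
the Dirichlet space. This was the start of the theory of complete Pick
spaces \cite{AM}. Does the theorem of Adamyan, Arov and Krein extend as
well? The question was studied by Quiggin \cite{Q}, and it is the question
that led Agler and Young to define pseudomultipliers (see the introduction
to \cite{AY1}). They showed in \cite{AY2} that the literal extension holds
only for spaces closely related to $H^2$. Agler, Lykova and Young \cite{ALY}
later classified the singularities of a given pseudomultiplier, and asked
more broadly how much operator theory can say about functions with
singularities. Their theory does not address the original existence
problem: to produce a function with few singularities from spectral
information about its values.

In this paper we solve that problem for the Dirichlet space, up to absolute
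constants. The number of negative eigenvalues controls both the number of
singularities and the norm of an interpolant, whatever the number and
position of the nodes.

The closest earlier results are those of Treil and Volberg \cite{TV} and
Popescu \cite{P2}. The first extends the theorem of \cite{AAK} to operators
that intertwine an expansion with a contraction. It does not cover our
problem, because the shift on a quotient of the Dirichlet space is in
general not a contraction. The second works in the noncommutative Fock
space, where the singularities are tuples of matrices and not points of the
disc. Their common fixed point argument is one of our tools. Indefinite Pick
matrices on the disc and bidisc are also studied in \cite{BKR,ABM}.

\section{Overview of the paper}

The Dirichlet space $\cD$ consists of the analytic functions
$f=\sum a_nz^n$ on the unit disc $\D$ for which
\[
\|f\|^2=\|f\|_{H^2}^2+D(f)<\infty,\qquad D(f)=\sum n|a_n|^2 .
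\]
Its reproducing kernel is
$k(\lam,\mu)=(\lam\bar\mu)^{-1}\log\frac1{1-\lam\bar\mu}$.

\medskip
\begin{center}{\sc 2.1. Pseudomultipliers and Pick matrices}\end{center}

We follow the terminology of \cite{ALY}. Let $\cH$ be a Hilbert function
space and let $\varphi$ be defined on a set of uniqueness for $\cH$. The
\emph{regular space} $E_\varphi$ consists of the $f\in\cH$ for which
$\varphi f$ extends to an element $X_\varphi f$ of $\cH$. If $E_\varphi$ is
closed and has finite codimension, then $\varphi$ is a
\emph{pseudomultiplier}. That codimension is its \emph{order}, and we call
$\|X_\varphi\|$ its \emph{norm}.

\begin{definition}
Let $\Lambda\subset\D$ and $w:\Lambda\to\C$.

(i) $s_m(w)$ is the infimum of the $t>0$ for which all the Pick matrices
\begin{equation}\label{pick}
\big[(t^2-w(\lam_i)\overline{w(\lam_j)})\,k(\lam_i,\lam_j)\big],
\qquad \lam_i\in\Lambda,
\end{equation}
have at most $m$ negative eigenvalues.

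(ii) $r_n(w)$ is the infimum of the $t>0$ for which there are a Blaschke
product $B$ of degree at most $n$ and an analytic function $\psi$ such that
\begin{equation}\label{sol}
\psi=Bw\ \text{ on }\Lambda,\qquad
\|\psi f\|\le t\|Bf\|\ \text{ for all }f\in\cD .
\end{equation}
\end{definition}

Condition \eqref{sol} says that the meromorphic interpolant $\psi/B$
multiplies $B\cD$ into $\cD$ with norm at most $t$. It implies that
$|\psi|\le t$. To see this, replace $f$ by $z^Nf$, use
$\|z^Ng\|^2=\|g\|^2+N\|g\|_{H^2}^2$, and let $N\to\infty$.

For the corresponding quantities in $H^2$, the theorem of Adamyan, Arov and
Krein states that $r_m=s_m$. For $\cD$, Agler's theorem states that
$r_0=s_0$.

\medskip
\begin{center}{\sc 2.2. The main theorem}\end{center}

\begin{theorem}\label{main}
There is a positive integer $C$ such that, for every $\Lambda\subset\D$,
every $w:\Lambda\to\C$ and every $m\ge0$,
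\[
s_{Cm}(w)\le r_{Cm}(w)\le C\,s_m(w).
\]
\end{theorem}

For finite data this takes the form sought in \cite{AY1,AY2}.

\begin{theorem}\label{pseudo}
There is an absolute constant $C$ with the following property. Let
$\lam_1,\dots,\lam_N\in\D$ be distinct, let $w_1,\dots,w_N\in\C$, and
suppose that $[(1-w_i\bar w_j)k(\lam_i,\lam_j)]$ has at most $m$ negative
eigenvalues. Then there is a pseudomultiplier $\varphi$ of $\cD$, of order
at most $Cm$ and norm at most $C$, such that $\varphi(\lam_i)=w_i$ for all
$i$.
\end{theorem}

Since $|\psi|\le t$ in \eqref{sol}, Theorem \ref{main} and the easy half of
the classical theorem give a comparison between two kernels.

\begin{corollary}
Under the hypothesis of Theorem \ref{pseudo}, the matrix
$[(C^2-w_i\bar w_j)/(1-\lam_i\bar\lam_j)]$ has at most $Cm$ negative
eigenvalues, for an absolute constant $C$.
\end{corollary}

\medskip
\begin{center}{\sc 2.3. Limits of the theorem}\end{center}

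\begin{example}\emph{At least $2m$ singularities may be needed, whatever
bound is allowed on the norm.} Fix $M>1$ and distinct points
$\omega_1,\dots,\omega_m$ of the unit circle $\T$. Let $1-r'=(1-r)/10$, and
put $w(r\omega_i)=M$ and $w(r'\omega_i)=-M$. Divide the matrix \eqref{pick},
with $t=1$, by $\log\frac1{1-r}$. As $r\to1$ it tends to the direct sum of
$m$ copies of
\[
\begin{bmatrix}1-M^2&1+M^2\\1+M^2&1-M^2\end{bmatrix},
\]
a matrix with eigenvalues $2$ and $-2M^2$. So $s_m(w)\le1$ for $r$ near $1$.
For such $r$, the pseudohyperbolic discs of radius $1/3$ about the $2m$
nodes are disjoint. If $\deg B<2m$, then one of them contains no zero of
$B$, and $|B|\ge3^{-2m}$ at its centre. Hence $r_{2m-1}(w)\ge3^{-2m}M$,
which is as large as we please. \qed
\end{example}

\begin{example}\emph{The complete Pick property is not enough.} In the
Drury--Arveson space on the ball of $\C^2$, prescribe the values $1/\lam_i$
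at $n+1$ points $(\lam_i,0)$. The Pick matrix is $[-1/(\lam_i\bar\lam_j)]$,
which has one negative eigenvalue.

Let $\varphi$ be an interpolating pseudomultiplier of order at most $n$.
Since $E_\varphi$ is invariant under $z_1$ and $z_2$, it contains nonzero
polynomials $p(z_1)$ and $q(z_2)$. The quotients $(X_\varphi p)/p$ and
$(X_\varphi q)/q$ agree, so by Hartogs' theorem they define a holomorphic
function $\tilde\varphi$ on the ball. We have $X_\varphi f=\tilde\varphi f$
for polynomials $f\in E_\varphi$, and so for all $f\in E_\varphi$. Thus
$X_\varphi^*k_z=\overline{\tilde\varphi(z)}P_{E_\varphi}k_z$. Normalized
kernels tend weakly to zero at the sphere, so the maximum principle gives
$|\tilde\varphi|\le\|X_\varphi\|$. A node at which
$\varphi\ne\tilde\varphi$ is a common zero of $E_\varphi$, and there are at
most $n$ common zeros. Hence $\|X_\varphi\|\ge\min|\lam_i|^{-1}$, which can
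be arbitrarily large. \qed
\end{example}

We have not tried to optimize $C$. We do not know whether the norm can be
brought down to $1+\eps$ at the cost of a larger order.

\medskip
\begin{center}{\sc 2.4. The method}\end{center}

We look first for vector-valued functions $F,G$ with $G=wF$ on $\Lambda$
and with $F$ bounded below on $\T$. Section \ref{fixed} shows that any
column multiplier of a subspace $b\cD$ yields a candidate for $F$ once
$m+\deg b$ directions are discarded. Section \ref{measure} constructs, for a
given measure on $\T$, a column with more independent directions than that.
So $F$ can be made large on average with respect to any one measure. In
Section \ref{variation} we minimize a logarithmic determinant to obtain a
single $F$ that is large almost everywhere. Section \ref{scalar} passes to
scalar functions, and Section \ref{end} completes the proofs.

\section{Local Dirichlet integrals}

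This section collects standard facts, for which see \cite{EKMR,AM}. An
integral with no measure indicated is taken over $\T$ with respect to
normalized arc length. We write $a\lesssim b$ if $a\le Cb$ with $C$
absolute. Functions may take values in a Hilbert space. Products of
vector-valued functions are tensor products, while $x\cdot y=\sum x_iy_i$.
We denote by $\cA$ the class of functions with values in some $\C^N$ that
are analytic near $\overline\D$.

For a function $f$ on $\T$ and $\zeta\in\T$, let
\[
\Delta_\zeta f(z)=\frac{f(z)-f(\zeta)}{z-\zeta},\qquad
D_\zeta(f)=\|\Delta_\zeta f\|_{L^2}^2 .
\]
Douglas' formula states that $\int D_\zeta(f)=\sum|n||\hat f(n)|^2$. We
denote this quantity by $D(f)$ even if $f$ is not analytic. We have
\begin{equation}\label{leib}
\Delta_\zeta(fg)=f\,\Delta_\zeta g+(\Delta_\zeta f)\,g(\zeta),
\end{equation}
and therefore
\begin{equation}\label{prod}
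\big|D_\zeta(fg)^{1/2}-|g(\zeta)|D_\zeta(f)^{1/2}\big|
\le\|f\|_\infty D_\zeta(g)^{1/2}.
\end{equation}
Carleson's formula states that $D(If)=D(f)+\int|f|^2D_\zeta(I)$ for $I$
inner and $f\in H^2$. An inner function $I$ with $D(I)<\infty$ is a
Blaschke product of degree $D(I)$. For a finite Blaschke product $B$, the
function $D_\zeta(B)=|B'(\zeta)|$ is the sum of the Poisson kernels of its
zeros. Hence, for $f\in\cD$ and $g\in B\cD$,
\begin{equation}\label{carl}
\|Bf\|^2=\|f\|^2+\int|f|^2|B'|,\qquad \int|g|^2|B'|\le\|g\|^2 .
\end{equation}
We need a vector-valued case of the local formula of Richter and Sundberg
\cite{RS1}.

\begin{lemma}\label{RS}
If $\Theta,g\in\cA$ and $|\Theta|=1$ on $\T$, then
$D_\zeta(\Theta g)=D_\zeta(g)+|g(\zeta)|^2D_\zeta(\Theta)$.
\end{lemma}

\begin{proof}
For $z\in\T$, the inner product of the two terms in \eqref{leib} is
\[
\ip{\Delta_\zeta g(z)}{g(\zeta)}\;
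\frac{z\,(1-\ip{\Theta(z)}{\Theta(\zeta)})}{1-\bar\zeta z}.
\]
This function belongs to $\cA$ and vanishes at $0$, so its integral is zero.
\end{proof}

The polynomials that vanish on a given finite subset of $\T$ are dense in
$\cD$. A closed shift-invariant subspace of codimension $n$ in $\cD$ or
$H^2$ is $B\cD$ or $BH^2$, where $B$ is a Blaschke product of degree $n$.

A \emph{normalized complete Pick kernel} has the form
\begin{equation}\label{cnp}
\frac1{1-\ip{\gamma(\lam)}{\gamma(\mu)}},
\end{equation}
where $\gamma$ maps into the open unit ball of $\ell^2$. In the associated
space, the row $(\gamma_i)$ is a contractive multiplier, and every column
multiplier of the restriction of the space to a subset extends with the same
norm. The kernel $k$ has this form. Expanding \eqref{cnp} in a geometric
series shows that $k(\cdot,a)$ is a multiplier of $\cD$ of norm at most
$2k(a,a)$.

Finally, let $b$ be a finite Blaschke product. By \cite[Theorem 7.1]{R} and
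\cite{RS2}, there is an analytic function $\phi$ such that multiplication by
$\phi$ is a unitary map from a harmonically weighted Dirichlet space
$D(\mu)$ onto $b\cD$. By Shimorin's theorem \cite{Sh}, $D(\mu)$ has a kernel
of the form \eqref{cnp}. The spaces $b\cD$ and $D(\mu)$ have the same
multipliers, with the same norms.

\section{Invariant subspaces of finite codimension}\label{fixed}

The next lemma is the fixed point argument of Iokhvidov and Ky Fan, as used
in \cite{TV} for one operator and in \cite{P2} for several.

\begin{lemma}\label{fp}
Let $\Gamma:\cK\to\cK'$ and $S_1,\dots,S_d:\cK\to\cK$ be bounded Hilbert
space operators such that, for all $x_1,\dots,x_d\in\cK$,
\[
\Big\|\sum S_ix_i\Big\|^2\ge\sum\|x_i\|^2,\qquad
\Big\|\Gamma\sum S_ix_i\Big\|^2\le\sum\|\Gamma x_i\|^2 .
\]
Suppose that $\Gamma$ is contractive on a closed subspace of codimension at
most $r$. Then $\|\Gamma|_M\|\le2$ for some closed subspace $M$ of
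codimension at most $r$ that is invariant under every $S_i$.
\end{lemma}

\begin{proof}
Choose $t\in(1,4)$ outside the spectrum of $\Gamma^*\Gamma$, and let
$[x]=t\|x\|^2-\|\Gamma x\|^2$. After an equivalent renorming we have
$\cK=\cK_+\oplus\cK_-$, $\dim\cK_-\le r$ and $[x]=\|x_+\|^2-\|x_-\|^2$. The
contractions $A:\cK_+\to\cK_-$ form a convex set, which is compact in the
topology of pointwise convergence.

The form $[\cdot]$ is nonnegative on the graph $M_A$ of $A$. By hypothesis
it is then nonnegative on $\sum S_iM_A$. So $\sum S_iM_A\subset M_{A'}$ for
some contraction $A'$. This inclusion means that
\[
A'\big(S_i(y+Ay)\big)_+=\big(S_i(y+Ay)\big)_-
\quad\text{for all $i$ and all $y\in\cK_+$}.
\]
The condition is convex in $A'$ and closed in $(A,A')$. By the
Fan--Glicksberg fixed point theorem, it holds with $A'=A$ for some $A$.
Take $M=M_A$.
\end{proof}

For finite $\Lambda$, let $M_w$ denote multiplication by $w$ on the
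restricted space $\cD|_\Lambda$. The matrix \eqref{pick} represents
$t^2-M_wM_w^*$ on the kernels. So it has at most $m$ negative eigenvalues if
and only if $M_w$ has norm at most $t$ on a subspace of codimension at most
$m$.

From now until Section \ref{end} we assume that \emph{$\Lambda$ is finite,
$m\ge1$, and the Pick matrix with $t=1$ has at most $m$ negative
eigenvalues}. Taking extensions of least norm, we obtain a linear
contraction $U$, from a closed subspace of codimension at most $m$ in $\cD$
into $\cD$, such that $Uf=wf$ on $\Lambda$.

\begin{proposition}\label{column}
Let $b$ be a finite Blaschke product. Let $\theta\in\cA$ have values in
$\C^N$ and satisfy $\|\theta f\|\le\|f\|$ for $f\in b\cD$. Then there are an
orthogonal projection $\Pi$ on $\C^N$, of corank at most $m+\deg b$, and an
analytic function $G:\D\to\C^N$, such that
\[
G=w\,\Pi\theta\ \text{ on }\Lambda\setminus b^{-1}(0),\qquad |G|\le2,
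\qquad\|Gf\|\le2\|f\|\ \text{ for }f\in b\cD .
\]
\end{proposition}

\begin{proof}
Let $\Lambda'=\Lambda\setminus b^{-1}(0)$, which we may assume nonempty. Let
$Q=b\cD|_{\Lambda'}$ and $r=m+\deg b$. The $f\in b\cD$ for which $Uf$ is
defined and lies in $b\cD$ form a subspace of codimension at most $r$ in
$b\cD$. Hence $M_w$ is contractive on a subspace of codimension at most $r$
in $Q$.

The kernel of $Q$ is
$\phi(\lam)\overline{\phi(\mu)}/(1-\ip{\gamma(\lam)}{\gamma(\mu)})$, and we
may suppose that $\gamma(\Lambda')\subset\C^d$. Let $\cF$ be the full Fock
space over $\C^d$, with its basis $(e_\alpha)$ indexed by words and its left
creation operators $S_i$. The formula $pe_\alpha=\phi\gamma^\alpha$ defines
a coisometry $p:\cF\to Q$, and $pS_i=M_{\gamma_i}p$. Since $(M_{\gamma_i})$
is a row contraction, Lemma \ref{fp} applies to $\Gamma=M_wp$. Let
$M\subset\cF$ be the resulting invariant subspace.

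By Popescu's commutant lifting theorem \cite{P1}, there is a contraction
$\vartheta:\cF\to\cF\otimes\C^N$ such that
\[
\vartheta S_i=(S_i\otimes I)\vartheta,\qquad (p\otimes I)\vartheta=M_\theta p.
\]
Write $\vartheta e_\emptyset=(x_1,\dots,x_N)$. Let $\Pi$ project onto
$\{c\in\C^N:\sum\bar c_jx_j\in M\}$, which has codimension at most $r$. Then
$(I\otimes\Pi)\vartheta e_\emptyset\in M\otimes\C^N$. Since $M$ is
invariant, the whole range of $(I\otimes\Pi)\vartheta$ lies in
$M\otimes\C^N$. Therefore $M_{w\Pi\theta}\,p=(\Gamma\otimes\Pi)\vartheta$
has norm at most $2$.

Thus $w\Pi\theta$ is a column multiplier of $Q$ of norm at most $2$. The
complete Pick property of $D(\mu)$ provides the extension $G$.
\end{proof}

\section{Multipliers adapted to a measure}\label{measure}

In Proposition \ref{column} each zero of $b$ costs one direction. We shall
arrange that every two zeros buy three directions.

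\begin{lemma}\label{three}
There are absolute constants $0<c_0<1<C_0$ with the following property. Let
$\sigma$ be a probability measure on $\T$ whose atoms have mass at most
$c_0$. Then there are $y\in\D$ and $\eta\in\cA$, with values in $\C^3$, such
that
\begin{enumerate}
\item[(i)] $|\eta|\le C_0$, and $\|\eta f\|\le C_0\|f\|$ whenever $f\in\cD$
and $f(y)=0$;
\item[(ii)] $\int|c\cdot\eta|^2d\sigma\ge c_0|c|^2$ for all $c\in\C^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the upper half-plane, so that $\sigma$ lives on
$\R\cup\{\infty\}$. Fix an integer $N$ with $A=\log N\ge200$, and a compact
interval $J_0$ with $\sigma(J_0)\ge1/2$. For $j=0,1$, let $J_{j+1}$ be a
shortest closed subinterval of $J_j$ of measure at least
$\sigma(J_j)/(4N+2)$. These intervals have positive length if $c_0$ is
small. Translate so that $0\in J_2$.

The set $\{x\in J_j:|x|\le N|J_{j+1}|\}$ is covered by $2N+1$ closed
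subintervals of $J_j$ that are shorter than $J_{j+1}$. So its measure is at
most $\sigma(J_j)/2$. Put $s=\log|x|$, $s_1=\log|J_2|$ and $s_2=\log|J_1|$.
It follows that each of the sets
\[
\{s\le s_1\},\qquad\{s_1+A\le s\le s_2\},\qquad\{s\ge s_2+A\}
\]
has measure $\gtrsim1$. Divide $[s_1+A,s_2]$ into $200$ equal closed
intervals, and choose one of them, $P$, with $\sigma\{s\in P\}\gtrsim1$. Let
$a$ be the left end of $P$ if $P$ lies in the lower half, and the right end
otherwise.

For $p<q$ define
\[
\tau_{p,q}(z)=\frac1{q-p}\log\frac{z+ie^q}{z+ie^p}.
\]
On $\R$ this differs by at most $2/(q-p)$ from the function of $s$ that is
$1$ for $s\le p$, is $0$ for $s\ge q$, and is linear in between. Let
\[
\tau_-=\tau_{s_1,a},\qquad\tau_+=\tau_{a,s_2+A},\qquad
\eta=(\tau_-,\ \tau_+-\tau_-,\ 1-\tau_+).
\]
On the sets $\{s\le s_1\}$, $\{s\in P\}$ and $\{s\ge s_2+A\}$, the pair
$(\tau_-,\tau_+)$ is within $0.02$ in each entry of $(1,1)$, $(0,1)$ and
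$(0,0)$ respectively. So on these sets $\eta$ is within $0.1$ of the three
standard basis vectors. Given $c$, we therefore have
$|c\cdot\eta|\ge(3^{-1/2}-0.1)|c|$ on one of them. This proves (ii).

Let $y=ie^a$, and use the disc coordinate $\omega=(z-y)/(z-\bar y)$. Each of
$\tau_\pm$ has the form $\pm\ell^{-1}\log\frac{z+\delta y}{z+y}$, where
$\ell\ge A$ and $\delta=e^{\pm\ell}$. With $\varrho=(1-\delta)/(1+\delta)$,
\[
\log\frac{z+\delta y}{z+y}
=\log\frac{1+\delta}2+\varrho\,\omega\,k(\omega,-\varrho).
\]
Since $k(\varrho,\varrho)\lesssim\ell$, the functions $\tau_\pm$ have
multiplier norm $\lesssim1$ in the variable $\omega$. In particular
$|\eta|\lesssim1$.

Now $D$ is conformally invariant, and $\|g\|^2\le2D(g)$ if $g(0)=0$. Hence
$D(\eta f)\lesssim D(f)$ whenever $f(y)=0$. This proves (i).
\end{proof}

The greedy choice of arcs in the next proof is in the spirit of the
decompositions in \cite{GNY}.

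\begin{lemma}\label{cascade}
There is an absolute constant $c>0$ with the following property. Let
$\sigma$ be a probability measure on $\T$ whose atoms have mass at most
$c/m$. Then there are a Blaschke product $b$ of degree $4m$ and
$\theta\in\cA$, with values in $\C^{6m}$, such that
\begin{enumerate}
\item[(i)] $|\theta|\le C_0$, and $\|\theta f\|\le2C_0\|f\|$ for
$f\in b\cD$;
\item[(ii)] $\int|\Pi\theta|^2d\sigma\ge c$ for every orthogonal projection
$\Pi$ of rank at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps$ be a small absolute constant, to be fixed below, and let
$t=\eps^2/m$. We assume that the atoms of $\sigma$ have mass at most $c_0t$.

\emph{Choice of arcs.} We construct functions $R_0=1,R_1,\dots,R_{2m}$ such
that each set $\Omega_l=\{\zeta\in\T:|R_l(\zeta)|^2\ge1/2\}$ has measure at
least $1/2$. Given $R_{l-1}$, let $I_l$ be a shortest closed arc for which
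$A_l=I_l\cap\Omega_{l-1}$ has measure at least $t$. Then
$0<|I_l|\lesssim t$, so $\delta=|I_l|/\eps\le1$. Choose $\xi\in I_l$ and put
\[
y_l=(1-\delta)\xi,\qquad b_l(z)=\frac{z-y_l}{1-\bar y_lz},\qquad
\alpha_l=\frac{1+\bar\xi b_l}2,\qquad\beta_l=\frac{1-\bar\xi b_l}2 .
\]
On $\T$ we have
\[
|\alpha_l|^2+|\beta_l|^2=1,\qquad|\alpha_l|\le\frac{2\delta}{|z-\xi|},
\qquad|\beta_l|\le\frac{|z-\xi|}\delta .
\]
Define $\chi_l=\alpha_lR_{l-1}$ and $R_l=\beta_lR_{l-1}$. Then
$\Omega_l\subset\Omega_{l-1}$, and $\sum_{j\le l}|\chi_j|^2+|R_l|^2=1$ on
$\T$.

By the minimality of $I_l$, every arc of length $\delta$ meets
$\Omega_{l-1}$ in measure at most $2t/\eps$. Hence
$\int_{\Omega_{l-1}}|\alpha_l|^2d\sigma\lesssim t/\eps$. If
$\zeta\notin\Omega_l$ and $j$ is the first index with
$\zeta\notin\Omega_j$, then $\sum_{i\le j}|\alpha_i(\zeta)|^2>1/2$.
Therefore
\[
\sigma(\T\setminus\Omega_l)
\le2\sum_{i\le l}\int_{\Omega_{i-1}}|\alpha_i|^2d\sigma
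\lesssim\frac{mt}\eps=\eps .
\]
For small $\eps$ this is at most $1/2$, and the construction continues.

On $A_l$ we have $|\beta_l|\le\eps$. So $A_l$ does not meet $\Omega_l$, the
sets $A_l$ are disjoint, and
\begin{equation}\label{tri}
|\chi_l|^2\ge\tfrac14,\qquad\sum_{j>l}|\chi_j|^2\le\eps^2
\qquad\text{on }A_l .
\end{equation}

\emph{The column.} Apply Lemma \ref{three} to
$\sigma_l=\sigma|_{A_l}/\sigma(A_l)$, obtaining $y_l'$ and $\eta_l$. Let $b$
have the $4m$ zeros $y_l,y_l'$, and let $\theta=(\chi_l\eta_l)_{l=1}^{2m}$.
Then $|\theta|\le C_0$. By the parallelogram law and \eqref{carl},
\[
\|\chi_lf\|^2+\|R_lf\|^2\le\|R_{l-1}f\|^2+\tfrac12\int|f|^2|b_l'| .
\]
Summing, we find that $\sum\|\chi_lf\|^2\le\frac32\|f\|^2$ for $f\in b\cD$.
Since $\chi_lf$ vanishes at $y_l'$, statement (i) follows.

\emph{Independence.} By \eqref{tri}, the Gram matrix in $L^2(\sigma_l)$ of
the three entries of $\chi_l\eta_l$ is at least $c_0/4$. So there are
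$g_{l,i}\in L^2(\sigma_l)$, for $i=1,2,3$, with
\[
\int\chi_l\eta_{l,i'}\,g_{l,i}\,d\sigma_l=\delta_{ii'},\qquad
\int|g_{l,i}|^2d\sigma_l\le4/c_0 .
\]
Let $M$ be the $6m\times6m$ matrix with columns
$\int\theta g_{l,i}\,d\sigma_l$. These have length at most
$C_2=2C_0/\sqrt{c_0}$. Write $M=M_0+M_1$, where $M_1$ consists of the
$3\times3$ blocks strictly below the diagonal. Then $\det M_0=1$, and by
\eqref{tri} the Hilbert--Schmidt norms satisfy
\[
\|M_0\|_2^2\le6mC_2^2,\qquad\|M_1\|_2^2\le6m\eps^2C_2^2 .
\]

By the inequality of arithmetic and geometric means, the product of the
$5m$ largest eigenvalues of $M_0M_0^*$ is at most $(6C_2^2/5)^{5m}$. So the
product of the other $m$ is at least $c_2^m$, where $c_2=(6C_2^2/5)^{-5}$,
and their sum is at least $c_2m$. Hence $\|\Pi M_0\|_2^2\ge c_2m$ whenever
$\Pi$ has rank at least $m$. Choose $\eps$ so small that also
$6\eps^2C_2^2\le c_2/4$. Then, by the Cauchy--Schwarz inequality,
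\[
\frac{c_2m}4\le\|\Pi M\|_2^2
\le\frac{12}{c_0}\sum_l\int|\Pi\theta|^2d\sigma_l
\le\frac{12}{c_0t}\int|\Pi\theta|^2d\sigma .
\]
Since $mt=\eps^2$, this proves (ii).
\end{proof}

\begin{proposition}\label{test}
There are absolute constants $c_1,C_1>0$ with the following property. Let
$\sigma$ be a probability measure on $\T$ whose atoms have mass at most
$c_1/m$. Then there are a Blaschke product $b$ of degree $4m$ and a function
$Z_1=(F_1,G_1)$, with $F_1\in\cA$ and with the entries of $G_1$ in $\cD$,
such that $G_1=wF_1$ on $\Lambda\setminus b^{-1}(0)$ and
\[
|Z_1|\le C_1,\qquad\int|F_1|^2d\sigma\ge c_1,\qquad
\int|f|^2D_\zeta(Z_1)\le C_1^2\|f\|^2\quad(f\in b\cD).
\]
\end{proposition}

\begin{proof}
Take $b$ and $\theta$ from Lemma \ref{cascade}, and apply Proposition
\ref{column} to $\theta/2C_0$. The projection $\Pi$ has rank at least
$6m-5m=m$. Put $F_1=\Pi\theta$ and $G_1=2C_0G$. The entries of $bG_1$ lie in
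$\cD$, and hence so do those of $G_1$. The last inequality follows from the
multiplier bounds and \eqref{prod}.
\end{proof}

\section{A variational argument}\label{variation}

Put $K=2C_1/\sqrt{c_1}$ and $L=48C_1^2/c_1$. By a \emph{pair} we mean a
function $Z=(F,G)$, where $F,G\in\cA$ take values in the same space and
$G=wF$ on $\Lambda$. Direct sums of pairs are pairs, and so are their
products with scalar functions in $\cA$. A pair is \emph{admissible} if
$|Z|=1$ and $|G|\le K|F|$ on $\T$. One admissible pair is
$Y^0=(B_\Lambda,0)$, where $B_\Lambda$ is the Blaschke product with zero set
$\Lambda$.

\begin{proposition}\label{vector}
There are a Blaschke product $B_0$ of degree $\lesssim m$ and a function
$Y=(F,G)$, with $F,G\in H^\infty(\ell^2)$ and $G=wF$ on $\Lambda$, such that
$|Y|=1$ and $|G|\le K|F|$ almost everywhere on $\T$, and
\[
\int|f|^2D_\zeta(Y)\le12L\|B_0f\|^2\qquad(f\in\cD).
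\]
\end{proposition}

We use a logarithmic determinant as a smooth substitute for rank, a device
familiar in optimization.

\begin{proof}
Fix an integer $d\ge0$, and let $\mathcal P_d\subset\cD$ be the space of
polynomials of degree at most $d$. For a positive measure $V$ on $\T$,
define an operator $T_V$ on $\mathcal P_d$ by
$\ip{T_Vf}{f}=\int|f|^2dV$. Choose $h\in C^1(\R)$, independent of $d$, with
\[
h=0\ \text{ on }(-\infty,L],\qquad0\le th'(t)\le1,\qquad
th'(t)=1\ \text{ for }t\ge2L .
\]
The functional $J(V)=\tr h(T_V)$ is increasing and weak-$*$ continuous. For
a pair $Y$, let $V_Y$ be the measure with density $D_\zeta(Y)$.

\emph{Step 1: a minimizing sequence.} Choose admissible pairs $Y_i$ so that
$J(V_{Y_i})$ tends to its infimum over all admissible pairs. The masses
$\ip{T_{V_{Y_i}}1}{1}$ are bounded, because $h(t)\to\infty$ as
$t\to\infty$. So we may assume that $V_{Y_i}\to V$ weak-$*$.

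Let $(e_j)$ be an orthonormal basis of eigenvectors of $T_V$, with
eigenvalues $t_j$. Put
\[
E=\big(h'(t_j)^{1/2}e_j\big)_j,\qquad\pi_1=|E|^2V,\qquad
n=\sum t_jh'(t_j).
\]
Then $\|E\|^2\le n/L$, and at most $n$ eigenvalues of $T_V$ exceed $2L$. Our
aim in Steps 1--4 is to prove that $n\lesssim m$. We may assume that $n>0$.

Let $Z=(F,G)$ be a pair with $|G|\le K|F|$ on $\T$, and let $t>0$. Let
$O_t\in\cA$ be the outer function with $|O_t|^2=1+t|Z|^2$ on $\T$; it has no
zeros in $\overline\D$. The pair $(Y_i\oplus\sqrt tZ)/O_t$ is admissible. By
Lemma \ref{RS}, its local Dirichlet integral is at most
\[
\frac{D_\zeta(Y_i)+tD_\zeta(Z)}{1+t|Z(\zeta)|^2}.
\]
Letting $i\to\infty$, we obtain $J(V)\le J\big((V+tV_Z)/(1+t|Z|^2)\big)$.
The derivative of $J$ at $V$ in a direction $\dot V$ is
$\tr(h'(T_V)T_{\dot V})=\int|E|^2d\dot V$. Differentiating at $t=0$ gives
\begin{equation}\label{first}
\ell(Z):=\int|E|^2D_\zeta(Z)-\int|Z|^2d\pi_1\ \ge\ 0 .
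\end{equation}

\emph{Step 2: removing the constraint.} As $Z=(F,G)$ runs over all pairs,
the points $(K^2|F|^2-|G|^2,\ \ell(Z))$ form a convex cone in
$C_\R(\T)\times\R$. By \eqref{first}, this cone does not meet the open cone
$\{(s,x):s>0,\ x<0\}$. The Hahn--Banach theorem gives a positive measure
$\pi_2$ and a number $\nu\ge0$, not both zero, such that
\[
\int(K^2|F|^2-|G|^2)\,d\pi_2\le\nu\,\ell(Z)\quad\text{for all pairs }Z.
\]
Taking $Z=Y^0$ shows that $\nu>0$, so we may assume that $\nu=1$. With
$\pi=\pi_1+K^2\pi_2$, it follows that every pair satisfies
\begin{equation}\label{kkt}
\int|F|^2d\pi-K^{-2}\int|G|^2d\pi\le\int|E|^2D_\zeta(Z).
\end{equation}

\emph{Step 3: a large space of functions of small energy.} For scalar
$u\in\cA$, put
\[
q(u)=\int|E|^2D_\zeta(u)+\|uE\|^2 .
\]
Let $O$ be an outer polynomial with $|O|=|E|$ on $\T$, and let
$\Theta=E/O$. This rational function is bounded on $\T$, so $\Theta\in\cA$,
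and $|\Theta|=1$ on $\T$. Lemma \ref{RS}, applied to $\Theta O$ and to
$\Theta E$, gives
\[
\int|E|^2D_\zeta(\Theta)\le D(E),\qquad
\|\Theta E\|^2=\|E\|^2+\int|E|^2D_\zeta(\Theta).
\]
Hence $\sum_jq(\Theta_j)\le3\|E\|^2\le3n/L$. On the other hand,
\[
\int|c\cdot\Theta|^2d\pi_1=\int|c\cdot E|^2dV=\sum t_jh'(t_j)|c_j|^2 .
\]
So the Hermitian form
$c\mapsto\int|c\cdot\Theta|^2d\pi_1-\frac L6q(c\cdot\Theta)$ has trace at
least $n/2$, and its eigenvalues are at most $1$. At least $n/2$ of them are
therefore positive. Since $\pi\ge\pi_1$, we obtain a space $\cU\subset\cA$
of dimension $n_0\ge n/2$ such that
\begin{equation}\label{heavy}
q(u)<\frac6L\int|u|^2d\pi\qquad(0\ne u\in\cU).
\end{equation}

\emph{Step 4: testing.} Let $u_1,\dots,u_{n_0}$ be a basis of $\cU$ that is
orthonormal in $L^2(\pi)$. The probability measure
$\sigma=n_0^{-1}\sum|u_j|^2\pi$ does not depend on the basis. By Bessel's
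inequality its atoms have mass at most $1/n_0$. If $n_0<m/c_1$, then
$n\lesssim m$ already. Otherwise, take $b$ and $Z_1=(F_1,G_1)$ from
Proposition \ref{test}.

Let $u\in\cU\cap b\cD$ have norm one in $L^2(\pi)$. Then $uG_1=wuF_1$ on all
of $\Lambda$. Apply \eqref{kkt} to the pair $(uF_1,\ uG_1(r\,\cdot)+p_r)$,
where $r<1$ and $p_r$ is the Lagrange polynomial that restores the
conditions on $\Lambda$. As $r\to1$ we have $p_r\to0$ and
$uG_1(r\,\cdot)\to uG_1$ in the Dirichlet norm. Using $|G_1|\le C_1$, we
obtain
\[
\int|uF_1|^2d\pi-\frac{C_1^2}{K^2}\le\int|E|^2D_\zeta(uZ_1).
\]
The entries of $uE$ lie in $b\cD$. So by \eqref{prod}, Proposition
\ref{test} and \eqref{heavy}, the right side is at most
\[
2C_1^2\int|E|^2D_\zeta(u)+2\int|uE|^2D_\zeta(Z_1)
\le2C_1^2q(u)\le\frac{12C_1^2}L .
\]
By the choice of $K$ and $L$, this gives $\int|uF_1|^2d\pi\le c_1/2$.

We may choose the basis so that all but at most $4m$ of its members lie in
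$b\cD$. Summing over the basis, we get
\[
c_1n_0\le\sum_j\int|u_jF_1|^2d\pi\le\tfrac12c_1n_0+4mC_1^2 .
\]
Hence $n\le2n_0\lesssim m$, as required.

\emph{Step 5: letting $d\to\infty$.} Since $D_\zeta(Y^0)$ is bounded, the
$j$th eigenvalue of $T_{V_{Y^0}}$ is $O(1/j)$, uniformly in $d$. So
$J(V_{Y^0})$ is bounded independently of $d$. A late term of the minimizing
sequence is therefore an admissible pair $Y^{(d)}=(F^{(d)},G^{(d)})$ whose
operator on $\mathcal P_d$ has two properties. Its norm is at most a number
$M$ independent of $d$, and at most $m'$ of its eigenvalues exceed $3L$,
where $m'\lesssim m$ is independent of $d$. In particular $D(Y^{(d)})\le M$.

Regard $F^{(d)}$ and $G^{(d)}$ as $\ell^2$-valued. After applying the same
unitary operator to both, we may assume that, for every $j$, their $j$th
Taylor coefficients lie in the span of the first $2j+2$ basis vectors. The
bound on $D(Y^{(d)})$ then shows that a subsequence converges in $H^2$, and
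almost everywhere on $\T$, to a function $Y=(F,G)$. We have $G=wF$ on
$\Lambda$, and $|Y|=1$ and $|G|\le K|F|$ almost everywhere.

By Fatou's lemma, $\int|f|^2dV_Y\le\liminf\int|f|^2dV_{Y^{(d)}}$ for every
polynomial $f$. So the embedding $\cD\to L^2(V_Y)$ is bounded. Moreover, the
inequality $\int|f|^2dV_Y>3L\|f\|^2$ cannot hold for all nonzero $f$ in a
space of polynomials of dimension greater than $m'$. Indeed, along a further
subsequence the forms of the $Y^{(d)}$ would converge on that space, and the
same inequality would hold there for some $Y^{(d)}$.

Thus the embedding has norm at most $\sqrt{3L}$ on a closed subspace of
codimension at most $m'$. The shift is expansive on $\cD$ and isometric on
$L^2(V_Y)$. Lemma \ref{fp} gives an invariant subspace $B_0\cD$, with
$\deg B_0\le m'$, on which the embedding has norm at most $\sqrt{12L}$.
Since $|B_0|=1$ on $\T$, the proposition follows.
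\end{proof}

\section{From vectors to scalars}\label{scalar}

Let $P_+$ be the Riesz projection and $P_-=I-P_+$. For bounded
$v:\T\to\ell^2$, define the Hankel operator $H_vx=P_-(xv)$ on $H^2$. The
function constructed in the next lemma is the classical central solution of
Nehari's problem. That such constructions preserve smoothness is a theme of
Peller and Khrushchev \cite{PK}. We need a local estimate.

\begin{lemma}\label{nehari}
Let $v:\T\to\ell^2$ be bounded, with $D(v)<\infty$ and $\|H_v\|\le\eps$,
where $\eps>0$. Then there is $u\in H^\infty(\ell^2)$ such that
$|v-u|\le2\eps$ almost everywhere and, for all polynomials $f$,
\[
\int|f|^2D_\zeta(u)\le25\int|f|^2D_\zeta(v).
\]
\end{lemma}

\begin{proof}
We may assume that $\eps=1/2$. Write $H=H_v$, and suppose first that $v$ is
a trigonometric polynomial. Let $x=(I-H^*H)^{-1}1$ and $y=Hx$. Then $x$ is a
polynomial and $y$ is a trigonometric polynomial. For $j\ge1$,
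\[
0=\ip{z^jx}{(I-H^*H)x}=\ip{z^jx}{x}-\ip{z^jy}{y}.
\]
So $|x|^2-|y|^2$ is constant on $\T$, and its value is
$\|x\|_2^2-\|Hx\|_2^2=x(0)>0$.

We claim that $x$ has no zeros in $\D$. It is the reproducing kernel at $0$
for the norm defined by $\Phi(g)=\|g\|_2^2-\|Hg\|_2^2$. Hence
$|g(0)|^2\le\Phi(g)x(0)$ for $g\in H^2$. Suppose that $x=\beta g$, where
$\beta$ is a Blaschke factor. Then $Hx=P_-(\beta Hg)$, so
$\Phi(g)\le\Phi(x)=x(0)$. This gives $|g(0)|\le x(0)$, which is impossible
because $|\beta(0)|<1$.

Thus $u=v-y/x=P_+(xv)/x$ is analytic and bounded, and $|v-u|<1$.

The operator $\Delta_\zeta$ commutes with $P_\pm$ on trigonometric
polynomials. Apply it to $y=P_-(xv)$ and $x=1+P_+\ip yv$, where the inner
product is taken pointwise. We obtain
\[
\Delta_\zeta y=H\Delta_\zeta x+x(\zeta)P_-\Delta_\zeta v,\qquad
\Delta_\zeta x=H^*\Delta_\zeta y+P_+\Delta_\zeta\ip{y(\zeta)}{v}.
\]
Since $\|H\|\le1/2$ and $|y(\zeta)|\le|x(\zeta)|$, it follows that
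\[
\|\Delta_\zeta x\|_2+\|\Delta_\zeta y\|_2
\le4|x(\zeta)|\,\|\Delta_\zeta v\|_2 .
\]
By \eqref{leib},
$x(\zeta)\Delta_\zeta(y/x)=\Delta_\zeta y-(y/x)\Delta_\zeta x$. Hence
$\|\Delta_\zeta(y/x)\|_2\le4\|\Delta_\zeta v\|_2$, and
$D_\zeta(u)\le25D_\zeta(v)$.

In general, apply this to the Fej\'er means $v_N$ of $v$. They satisfy
$\|H_{v_N}\|\le\|H_v\|$ and $D(v-v_N)\to0$. Let $u$ be a weak limit point in
$L^2$ of the resulting bounded sequence $(u_N)$. Then $|v-u|\le1$ almost
everywhere. The functional $g\mapsto\int|f|^2D_\zeta(g)$ is convex, and it
is lower semicontinuous on $L^2$ by Fatou's lemma. It is therefore weakly
lower semicontinuous, and the inequality passes to $u$.
\end{proof}

\begin{proposition}\label{finite}
There are a Blaschke product $B$ of degree $\lesssim m$ and an analytic
function $\psi$ such that $\psi=Bw$ on $\Lambda$ and
$\|\psi f\|\lesssim\|Bf\|$ for all $f\in\cD$.
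\end{proposition}

\begin{proof}
Take $Y=(F,G)$ and $B_0$ from Proposition \ref{vector}. On $\T$ we have
$|F|^2\ge\kappa$, where $\kappa=(1+K^2)^{-1}$. The choice $f=1$ gives
\[
D(Y)\le12L(1+\deg B_0)\lesssim m .
\]
The square of the Hilbert--Schmidt norm of $H_{\bar F}$ is $D(F)$. So the
number of its singular values that exceed $\kappa/8$ is $\lesssim m$. Apply
Lemma \ref{fp} to $H_{\bar F}$ and the shift on $H^2$. We obtain a Blaschke
product $B_1$ of degree $\lesssim m$ with $\|H_{B_1\bar F}\|\le\kappa/4$.

Let $u$ be given by Lemma \ref{nehari} for $v=B_1\bar F$. Then
$|u-B_1\bar F|\le\kappa/2$ and, for polynomials $f$,
\begin{equation}\label{u}
\int|f|^2D_\zeta(u)\lesssim\int|f|^2\big(D_\zeta(Y)+|B_1'|\big).
\end{equation}
The scalar functions $f_0=F\cdot u$ and $g_0=G\cdot u$ are analytic and
bounded by $2$, and $g_0=wf_0$ on $\Lambda$. Moreover
\[
D_\zeta(f_0)+D_\zeta(g_0)\lesssim D_\zeta(Y)+D_\zeta(u),
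\]
so that $D(f_0)\lesssim m$. On $\T$ we have
$\big|f_0-B_1|F|^2\big|\le\kappa/2$, and hence $|f_0|\ge\kappa/2$.

Let $f_0=B_2O$ be the inner-outer factorization. By Carleson's formula,
$D(B_2)\le4\kappa^{-2}D(f_0)$. So $B_2$ is a Blaschke product of degree
$\lesssim m$. Put
\[
B=B_0B_1B_2,\qquad\psi=B_0B_1\,g_0/O .
\]
Then $\psi$ is analytic, $|\psi|\lesssim1$, and $\psi=Bw$ on $\Lambda$. On
$\T$ we have $\psi=Bg_0/f_0$, and therefore
\[
D_\zeta(\psi)\lesssim|B'(\zeta)|+D_\zeta(Y)+D_\zeta(u).
\]
By \eqref{u}, Proposition \ref{vector} and \eqref{carl},
$\int|f|^2D_\zeta(\psi)\lesssim\|Bf\|^2$ for polynomials $f$. Now
\eqref{prod} gives $\|\psi f\|\lesssim\|Bf\|$ for polynomials, and so for
all $f\in\cD$.
\end{proof}

\section{Proofs of the main theorems}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{sol} holds with $\deg B\le n$, and let
$\Lambda_0\subset\Lambda$ be finite. The elements of $\cD|_{\Lambda_0}$
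whose extensions of least norm lie in $B\cD$ form a subspace of codimension
at most $n$. On it $M_w$ has norm at most $t$. Hence $s_n(w)\le r_n(w)$.

For the other inequality we may assume, by scaling, that all the Pick
matrices with $t=1$ have at most $m$ negative eigenvalues. The case $m=0$ is
Agler's theorem, so let $m\ge1$. For each finite set
$\Lambda_\alpha\subset\Lambda$, Proposition \ref{finite} gives $B_\alpha$
and $\psi_\alpha$ such that
\[
\psi_\alpha=B_\alpha w\ \text{ on }\Lambda_\alpha,\qquad
\deg B_\alpha\le Cm,\qquad\|\psi_\alpha f\|\le C\|B_\alpha f\| .
\]
Direct these sets by inclusion, and pass to a subnet along which the degree
is constant, the zeros converge in $\overline\D$, and $B_\alpha\to B$ and
$\psi_\alpha\to\psi$ locally uniformly. Then $B$ is a Blaschke product of
degree at most $Cm$, and $\psi=Bw$ on $\Lambda$.

Let $\zeta_1,\dots,\zeta_p$ be the limits of zeros that lie on $\T$, with
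multiplicity. By \eqref{carl}, for every polynomial $f$,
\[
\|B_\alpha f\|^2\to\|Bf\|^2+\sum|f(\zeta_j)|^2 .
\]
So $\|\psi f\|\le C\|Bf\|$ for the polynomials that vanish at all the
$\zeta_j$. These are dense in $\cD$, and the inequality extends to $\cD$.
Hence $r_{Cm}(w)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
Let $\Lambda=\{\lam_i\}$ and $w(\lam_i)=w_i$. By Theorem \ref{main},
\eqref{sol} holds with $n=\deg B\lesssim m$ and $t\lesssim1$. The regular
space of $\psi/B$ may be too large for the norm bound to hold on it. We cut
it down by introducing ambiguous points, in the sense of \cite{ALY}.

By moving the zeros of $B$ slightly, choose a Blaschke product $\tilde B$ of
degree $n$, with simple zeros outside $\Lambda\cup B^{-1}(0)$, such that
$|B'|\le2|\tilde B'|$ on $\T$. Define
\[
\varphi=\begin{cases}
\psi/B&\text{off the zeros of }B\tilde B,\\
\psi/B+1&\text{at the zeros of }\tilde B,\\
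w&\text{on }\Lambda\cap B^{-1}(0).
\end{cases}
\]
Then $\varphi=w$ on $\Lambda$. The space $E_\varphi$ contains
$B^2\tilde B\cD$, so it is closed and has codimension at most $3n$.

If $f\in E_\varphi$, then $BX_\varphi f=\psi f$ by continuity. Evaluating at
the zeros of $\tilde B$ shows that $f\in\tilde B\cD$. Hence, by
\eqref{carl},
\[
\|X_\varphi f\|^2\le\|\psi f\|^2\le t^2\|Bf\|^2
\le t^2\Big(\|f\|^2+2\int|f|^2|\tilde B'|\Big)\le3t^2\|f\|^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} V. M. Adamyan, D. Z. Arov and M. G. Krein, Analytic
properties of Schmidt pairs for a Hankel operator and the generalized
Schur--Takagi problem, \emph{Math. USSR Sb.} 15 (1971), 31--73.

\bibitem{ABM} J. Agler, J. A. Ball and J. E. McCarthy, The Takagi problem
on the disk and bidisk, arXiv:1208.2704.

\bibitem{ALY} J. Agler, Z. A. Lykova and N. J. Young, A Hilbert space
approach to singularities of functions, arXiv preprint, 2022.

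\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and
Hilbert Function Spaces}, Amer. Math. Soc., 2002.

\bibitem{AY1} J. Agler and N. J. Young, Functions which are almost
multipliers of Hilbert function spaces, \emph{Proc. London Math. Soc.} 76
(1998), 453--475.

\bibitem{AY2} J. Agler and N. J. Young, A converse to a theorem of Adamyan,
Arov and Krein, \emph{J. Amer. Math. Soc.} 12 (1999), 305--333.

\bibitem{BKR} V. Bolotnikov, A. Kheifets and L. Rodman, Nevanlinna--Pick
interpolation: Pick matrices have bounded number of negative eigenvalues,
\emph{Proc. Amer. Math. Soc.} 132 (2004), 769--780.

\bibitem{EKMR} O. El-Fallah, K. Kellay, J. Mashreghi and T. Ransford,
\emph{A Primer on the Dirichlet Space}, Cambridge Univ. Press, 2014.

\bibitem{GNY} A. Grigor'yan, Yu. Netrusov and S.-T. Yau, Eigenvalues of
elliptic operators and geometric applications, \emph{Surveys in Differential
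Geometry} IX (2004), 147--217.

\bibitem{PK} V. V. Peller and S. V. Khrushchev, Hankel operators, best
approximations, and stationary Gaussian processes, \emph{Russian Math.
Surveys} 37 (1982), 61--144.

\bibitem{P1} G. Popescu, Isometric dilations for infinite sequences of
noncommuting operators, \emph{Trans. Amer. Math. Soc.} 316 (1989), 523--536.

\bibitem{P2} G. Popescu, Meromorphic interpolation in several variables,
\emph{Linear Algebra Appl.} 357 (2002), 173--196.

\bibitem{Q} P. Quiggin, \emph{Generalisations of Pick's Theorem to
Reproducing Kernel Hilbert Spaces}, Ph.D. thesis, Lancaster University,
1994.

\bibitem{R} S. Richter, A representation theorem for cyclic analytic
two-isometries, \emph{Trans. Amer. Math. Soc.} 328 (1991), 325--349.

\bibitem{RS1} S. Richter and C. Sundberg, A formula for the local Dirichlet
integral, \emph{Michigan Math. J.} 38 (1991), 355--379.

\bibitem{RS2} S. Richter and C. Sundberg, Multipliers and invariant
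subspaces in the Dirichlet space, \emph{J. Operator Theory} 28 (1992),
167--186.

\bibitem{Sh} S. Shimorin, Complete Nevanlinna--Pick property of
Dirichlet-type spaces, \emph{J. Funct. Anal.} 191 (2002), 276--296.

\bibitem{TV} S. Treil and A. Volberg, A fixed point approach to Nehari's
problem and its applications, \emph{Oper. Theory Adv. Appl.} 71 (1994),
165--186.

\end{thebibliography}

\end{document}
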